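\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{obs}{Remark}
\newtheorem*{norm}{Normalization}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\MAX}{\mathrm{MAX}}
\newcommand{\dv}{\operatorname{div}}

\title[Core radius comparison for ring-shaped domains]
{A short proof of the core radius comparison\\
for the Serrin problem on ring-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Agostiniani,
Bernardini, Borghini and Mazzieri that compares the expected core radii of a
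ring-shaped domain and characterizes the rotationally symmetric solutions.
\end{abstract}

\maketitle

\tableofcontents

%----------------------------------------------------------------------

\section{Introduction}

Let $n\ge3$ and let $\Om\subset\R^n$ be \emph{ring-shaped}, that is, a bounded
connected open set whose boundary is smooth and has exactly two components.
The outer one, $\Gamma_2$, borders the unbounded component of
$\R^n\setminus\overline\Om$; the inner one is called $\Gamma_1$. This note is
about the torsion problem
\begin{equation}\label{pb}
\begin{cases}
\Delta u=-n\quad&\text{in }\Om,\\
u=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
and about recognizing its radial solutions from the size of $|\nabla u|$ on
$\partial\Om$.

By Serrin's theorem \cite{Serrin}, the ball is the only smooth bounded domain
on which the solution of \eqref{pb} has constant normal derivative. Weinberger
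\cite{Wein} gave a second proof, based on the subharmonicity of
$|\nabla u|^2+2u$. Reichel \cite{Reichel} and Sirakov \cite{Sirakov} carried
the moving plane method over to domains with a hole, where it detects radially
monotone solutions. The solution of \eqref{pb} on an annulus is not monotone,
since it is largest on an intermediate sphere. To characterize it, Agostiniani,
Borghini and Mazzieri \cite{ABM} developed a comparison method in the plane,
and together with Bernardini they extended it to all dimensions \cite{ABBM}.
The method has since been adapted to semilinear equations on manifolds
\cite{EM,EGM} and to the $p$-Laplacian \cite{AB}.

Our purpose is to give a short proof of the main comparison theorem of
\cite{ABBM}. We take the notation and definitions from that paper. Set
\[
u_{\max}:=\max_{\overline\Om}u,\qquad
\MAX(u):=\{x\in\Om\,|\,u(x)=u_{\max}\}.
\]
Two solutions are \emph{equivalent} if one is obtained from the other by
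$u\mapsto\lambda^2u((\,\cdot-c)/\lambda)$, with $\lambda>0$ and $c\in\R^n$.
The function $u$ is smooth up to the boundary, and it is positive and real
analytic in $\Om$. Besides this, the proof relies on the following textbook
facts.

\begin{itemize}
\item[(F1)] \emph{Strong maximum principle} \cite[Theorem 3.5]{GT}. If a $C^2$
function $P$ satisfies $\Delta P\ge-C|\nabla P|$ in an open ball and attains
its maximum there, then it is constant in the ball.
\item[(F2)] \emph{Analyticity.} An analytic function on a connected analytic
hypersurface is either identically zero or has an $\mathcal H^{n-1}$-null zero
set. A harmonic function on a connected open set is identically zero if it
vanishes, together with its gradient, on a hypersurface.
\item[(F3)] \emph{Jordan--Brouwer theorem.} The complement of a compact
connected smooth hypersurface $\Sigma\subset\R^n$ without boundary has two
components. One of them is bounded, and both have boundary $\Sigma$.
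\end{itemize}

\medskip
\textbf{Ring-shaped model solutions.} For $0<R<R_{\max}:=\sqrt{(n-2)/n}$, the
function
\[
u_R(x):=\frac{1-|x|^2}{2}-\frac{R^n}{(n-2)|x|^{n-2}}
\]
solves \eqref{pb} in the annulus $\Om_R:=\{u_R>0\}$. Its maximum
$\frac12(1-R^2/R_{\max}^2)$ is attained on the sphere $\{|x|=R\}$, and $R$ is
called its \emph{core radius}.

\begin{definition}[Normalized Wall Shear Stress]
For $i=1,2$, set
\[
\tau(u,\Gamma_i):=\frac{\max_{\Gamma_i}|\nabla u|}{\sqrt{2u_{\max}}}.
\]
The value of this quantity for $(\Om_R,u_R)$ is denoted by $\tau_i(R)$.
\end{definition}

Equivalent solutions have the same $\tau(u,\Gamma_i)$. As $R$ runs through
$(0,R_{\max})$, the function $\tau_1$ decreases strictly from $+\infty$ to
$\sqrt n$, while $\tau_2$ increases strictly from $1$ to $\sqrt n$ (this is
checked in Section~\ref{sec:prelim}). One puts $\tau_1(R_{\max}):=\sqrt n$ and
$\tau_2(0):=1$.

\begin{definition}[Expected core radius]
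For $i=1,2$, set
\[
R(u,\Gamma_i):=
\begin{cases}
\tau_2^{-1}\big(\tau(u,\Gamma_i)\big)
   &\text{if }1\le\tau(u,\Gamma_i)<\sqrt n,\\[2pt]
\tau_1^{-1}\big(\tau(u,\Gamma_i)\big)
   &\text{if }\tau(u,\Gamma_i)\ge\sqrt n.
\end{cases}
\]
This number is well defined exactly when $\tau(u,\Gamma_i)\ge1$.
\end{definition}

%----------------------------------------------------------------------

\section{Statement of the main result}

The following is \cite[Theorem 2.2]{ABBM}.

\begin{theorem}\label{main}
Let $(\Om,u)$ solve \eqref{pb}, with $\Om$ ring-shaped and
$\mathcal H^{n-1}(\MAX(u))>0$. Then $R_1:=R(u,\Gamma_1)$ and
$R_2:=R(u,\Gamma_2)$ are well defined. If $\tau(u,\Gamma_2)<\sqrt n$, then
\[
R_2\ge R_1>0,
\]
and $R_1=R_2=:R$ holds if and only if $(\Om,u)$ is equivalent to
$(\Om_R,u_R)$.
\end{theorem}

We keep the plan of \cite{ABM,ABBM}, in which a gradient estimate on each side
of $\MAX(u)$ bounds the mean curvature of $\MAX(u)$. The main change is in the
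proof of that estimate.

In \cite{ABBM}, and in the later works \cite{EGM,AB}, each point is assigned
the radius at which the model has the same \emph{value} as $u$, and the
gradients are compared. The difference of their squares satisfies an elliptic
inequality with a zeroth-order term. In \cite{ABBM} the sign of this term is
corrected by a weight that blows up on $\MAX(u)$, and the blow-up is controlled
by a reverse {\L}ojasiewicz inequality.

We assign instead the radius at which the model has the same \emph{slope} as
$u$, and compare the values. Their difference $P$ depends on $u$ only through
$\nabla u$ and the additive term $u$. Since the equation is invariant under
adding constants, the inequality for $P$ has no zeroth-order term. Moreover,
$P$ is continuous and trivially nonpositive at all critical points of $u$. So
no weight and no analysis near $\MAX(u)$ are needed.

Two further steps become shorter. The curvature bounds themselves show that
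$R_1$ and $R_2$ are well defined, which replaces the monotonicity formula and
the {\L}ojasiewicz inequality of \cite[Section 3]{ABBM}. In the equality case,
one more term of a Taylor expansion shows that the hypersurface of maxima is
umbilic, so Alexandrov's theorem is not needed.

Maximum principles for combinations of $u$ and $|\nabla u|$ are classical
\cite{Wein,PP,Sperb}, and our $P$ is of this type. Gradient comparison with
one-dimensional models also has a long history; see \cite{Kroger,AX}. That the
boundary slope of the model need only dominate that of $u$ is pointed out in
\cite{EM}. Lemmas~\ref{lem:sigma} and~\ref{lem:taylor} are Euclidean versions
of results of Borghini, Chru\'sciel and Mazzieri \cite[Section 3]{BCM}. We prove
both directly, and no result of \cite{ABM,ABBM,BCM} is assumed.

%----------------------------------------------------------------------

\section{The model profiles and the set of maximum points}\label{sec:prelim}

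\begin{norm}
Throughout the proof, $(\Om,u)$ is as in Theorem~\ref{main} and is rescaled so
that $u_{\max}=1/2$. The function $v:=1/2-u$ then satisfies
\[
\Delta v=n\ \text{ and }\ 0\le v<\tfrac12\ \text{ in }\Om,\qquad
v=\tfrac12\ \text{ on }\partial\Om,\qquad
\tau(u,\Gamma_i)=\max_{\Gamma_i}|\nabla v|.
\]
\end{norm}

The same rescaling turns $u_R$ into $1/2-\phi(|x|)$, where
\[
\phi(r):=\rho^2V(r/\rho),\qquad
V(s):=\frac{s^2-1}{2}+\frac{s^{2-n}-1}{n-2},\qquad
\rho=\rho(R):=\frac{R}{\sqrt{1-R^2/R_{\max}^2}}.
\]
Note that $R\mapsto\rho(R)$ is an increasing bijection from $(0,R_{\max})$ onto
$(0,+\infty)$, and that
\begin{equation}\label{ode}
\phi''+\frac{n-1}{r}\,\phi'=n,\qquad
\phi(\rho)=\phi'(\rho)=0,\qquad \phi''>0.
\end{equation}
On each of the intervals $I_1:=(0,\rho]$ and $I_2:=[\rho,+\infty)$, both $\phi$
and $|\phi'|$ increase strictly from $0$ to $+\infty$ as $r$ moves away from
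$\rho$. If $a_i\in I_i$ is defined by $\phi(a_i)=1/2$, then
\begin{equation}\label{tau}
\tau_i(R)=|\phi'(a_i)|.
\end{equation}

The stated behaviour of $\tau_1$ and $\tau_2$ can be read off from \eqref{tau},
which says that $\tau_i(R)=T(a_i/\rho)$ with $T:=|V'|/\sqrt{2V}$. As $R$
increases, $a_1/\rho$ increases from $0$ to $1$, and $a_2/\rho$ decreases from
$+\infty$ to $1$. The limits of $T$ at $0$, $1$, $+\infty$ are $+\infty$,
$\sqrt n$, $1$. Finally, $T$ is strictly decreasing, because
$(T^2)'=V'K/(2V^2)$, where $K:=2VV''-(V')^2$ satisfies $K(1)=0$ and
$K'=2VV'''<0$ for $s\ne1$.

\begin{lemma}\label{lem:sigma}
The set $\MAX(u)$ contains a compact connected analytic hypersurface $\Sigma$
without boundary. It divides $\Om$ into an open set $\Om_1$ inside $\Sigma$ and
an open set $\Om_2$ outside $\Sigma$, with
$\partial\Om_i=\Sigma\sqcup\Gamma_i$.
\end{lemma}

\begin{proof}
The set $Z:=\MAX(u)=\{v=0\}$ is compact, and $\nabla v=0$ on it. Let $p\in Z$.
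Since $\Delta v=n$, we have $\partial_j^2v(p)\ne0$ for some $j$. Hence, in a
suitable neighbourhood of $p$, the set $\{\partial_jv=0\}$ is a connected
analytic hypersurface containing $Z$. Apply (F2) to the restriction of $v$ to
it: near $p$, the set $Z$ is either an analytic hypersurface or
$\mathcal H^{n-1}$-null. These alternatives split $Z$ into two disjoint
relatively open subsets. The first subset is therefore a compact hypersurface
without boundary, and it is nonempty because $\mathcal H^{n-1}(Z)>0$. Let
$\Sigma$ be one of its components.

By (F3), $\Sigma$ divides $\Om$ into nonempty open sets $\Om_1$ (inside) and
$\Om_2$ (outside). Neither has boundary equal to $\Sigma$, for then the
subharmonic function $v\ge0$ would vanish on it, against $\Delta v=n$. So each
side of $\Sigma$ contains one of the two connected sets $\Gamma_1,\Gamma_2$,
and the outer one, $\Gamma_2$, lies outside.
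\end{proof}

We fix such a $\Sigma$. The sets $\Om_i$ are allowed to contain other maximum
points of $u$.

%----------------------------------------------------------------------

\section{Gradient estimates}

Fix $i\in\{1,2\}$ and $R\in(0,R_{\max})$, and let $\rho$ and $\phi$ be as above.
Define two continuous functions $\Psi,\sigma:\overline\Om_i\to I_i$ by
\[
\phi(\Psi)=v,\qquad\qquad |\phi'(\sigma)|=|\nabla v|.
\]
The first is the pseudo-radial function of \cite{ABBM}. The second matches
slopes instead of values.

\begin{theorem}\label{thm:grad}
If $\tau(u,\Gamma_i)\le\tau_i(R)$, then $|\nabla v|\le|\phi'(\Psi)|$ in
$\Om_i$. In other words, $|\nabla\Psi|\le1$ in $\Om_i\cap\{v>0\}$.
\end{theorem}

\begin{proof}
Since $\phi$ and $|\phi'|$ both increase with the distance from $\rho$, the
claim $|\phi'(\sigma)|\le|\phi'(\Psi)|$ is equivalent to
\[
P:=\phi(\sigma)-v\le0.
\]
On $\Gamma_i$ we have $|\phi'(\sigma)|\le|\phi'(a_i)|$ by \eqref{tau}, so that
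$P\le\phi(a_i)-1/2=0$. Wherever $\nabla v=0$, and in particular on $\Sigma$, we
have $\sigma=\rho$ and $P=-v\le0$.

It remains to consider the open set $G:=\Om_i\cap\{\nabla v\ne0\}$. There
$\sigma$ is smooth, and
\[
\nabla v=\phi'(\sigma)\,e
\]
for a smooth unit vector field $e$. Below, the derivatives of $\phi$ are
evaluated at $\sigma$, and $\mathcal E$ stands for any term bounded by
$C|\nabla P|$, with $C$ locally bounded in $G$. From
$\nabla P=\phi'(\nabla\sigma-e)$ we get $\nabla\sigma=e+\mathcal E$. The
equation $\Delta v=n$ reads
$\phi''\langle\nabla\sigma,e\rangle+\phi'\dv e=n$, so \eqref{ode} gives
\[
\dv e=\frac{n-1}{\sigma}+\mathcal E .
\]
As $|e|=1$, the matrix $\nabla e$ has range in $e^\perp$. By the
Cauchy--Schwarz inequality,
\[
|\nabla e|^2\ge\frac{(\dv e)^2}{n-1}=\frac{n-1}{\sigma^2}+\mathcal E .
\]
Next, the field $\phi'(\sigma)\,e=\nabla v$ is harmonic. Taking the
$e$-component of its Laplacian, and using
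$\langle e,\Delta e\rangle=-|\nabla e|^2$, we find
$\phi''\Delta\sigma+\phi'''|\nabla\sigma|^2=\phi'|\nabla e|^2$. Multiplying by
$\phi'/\phi''$ yields
\[
\phi'\Delta\sigma
\ \ge\ \frac{\phi'}{\phi''}\Big(\frac{n-1}{\sigma^2}\,\phi'-\phi'''\Big)+\mathcal E
\ =\ \frac{n-1}{\sigma}\,\phi'+\mathcal E,
\]
where the equality is the derivative of the equation in \eqref{ode}. Therefore
\[
\Delta P=\phi''|\nabla\sigma|^2+\phi'\Delta\sigma-n
\ \ge\ \phi''+\frac{n-1}{\sigma}\,\phi'-n+\mathcal E\ =\ \mathcal E
\qquad\text{in }G.
\]

Suppose that $m:=\max_{\overline\Om_i}P>0$. Then $\{P=m\}$ is a nonempty compact
subset of $G$, and it is open by (F1). No subset of $\R^n$ has these
properties.
\end{proof}

%----------------------------------------------------------------------

\section{Mean curvature bounds}

Let $\nu$ be the unit normal of $\Sigma$ that points into $\Om_2$, and let
$\kappa_1,\dots,\kappa_{n-1}$ be the eigenvalues of $d\nu$. We write
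$\HH:=\sum_j\kappa_j$ and $|A|^2:=\sum_j\kappa_j^2$, so that a sphere has
$\HH>0$. The next lemma uses only that $\Delta v=n$ near $\Sigma$ and that $v$
and $\nabla v$ vanish on $\Sigma$.

\begin{lemma}\label{lem:taylor}
For $p\in\Sigma$ and $t\to0$,
\begin{equation}\label{taylor}
v(p+t\nu)=\frac n2\,t^2-\frac n6\,\HH\,t^3
+\frac n{24}\big(\HH^2+2|A|^2\big)t^4+O(t^5).
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $(p,t)$ we have $\Delta=\partial_t^2+h\,\partial_t+\Delta_t$.
Here $\Delta_t$ is the Laplacian of the parallel hypersurface at signed
distance $t$, and
\[
h=\sum_j\frac{\kappa_j}{1+t\kappa_j}=\HH-|A|^2t+O(t^2)
\]
is its mean curvature. At $t=0$ the equation gives $\partial_t^2v=n$. Thus
$v-nt^2/2$ is $t^3$ times a smooth function, and $\Delta_tv=O(t^3)$. Write
$v=nt^2/2+\alpha t^3+\beta t^4+O(t^5)$ and substitute into
$\partial_t^2v+h\,\partial_tv=n+O(t^3)$. The terms in $t$ and $t^2$ give
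$6\alpha+n\HH=0$ and $12\beta+3\alpha\HH-n|A|^2=0$.
\end{proof}

\begin{prop}\label{prop:H}
Let $R\in(0,R_{\max})$ and $\rho=\rho(R)$.
\begin{itemize}
\item[i)] If $\tau(u,\Gamma_1)\le\tau_1(R)$, then $\HH\le(n-1)/\rho$ on $\Sigma$.
\item[ii)] If $\tau(u,\Gamma_2)\le\tau_2(R)$, then $\HH\ge(n-1)/\rho$ on $\Sigma$.
\end{itemize}
In both cases, $\kappa_1=\dots=\kappa_{n-1}=1/\rho$ at every point where
$\HH=(n-1)/\rho$.
\end{prop}

\begin{proof}
Fix $p\in\Sigma$ and let $t$ be small, with $t<0$ in case i) and $t>0$ in case
ii). Then $p+t\nu$ lies in the corresponding $\Om_i$, and $v(p+t\nu)>0$ by
\eqref{taylor}. Since $\Psi(p)=\rho$, Theorem~\ref{thm:grad} shows that
$\Psi(p+t\nu)$ lies between $\rho$ and $\rho+t$. Hence
$v(p+t\nu)\le\phi(\rho+t)$. Expansion \eqref{taylor} also holds for
$\phi(|x|)$ along the sphere of radius $\rho$. Subtracting the two expansions,
\[
0\ \le\ \frac n6\Big(\HH-\frac{n-1}{\rho}\Big)t^3
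+\frac n{24}\Big(\frac{n^2-1}{\rho^2}-\HH^2-2|A|^2\Big)t^4+O(t^5).
\]
The cubic term gives i) and ii). If it vanishes, the second bracket equals
$-2\sum_j(\kappa_j-1/\rho)^2$, and it has to be nonnegative.
\end{proof}

%----------------------------------------------------------------------

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The radii are well defined.} If $\tau(u,\Gamma_2)\le1$, then
Proposition~\ref{prop:H}~ii) applies to every $R$. So $\HH\ge(n-1)/\rho$ for
all $\rho>0$, which is absurd. If $\tau(u,\Gamma_1)\le\sqrt n$, then
Proposition~\ref{prop:H}~i) applies to every $R$. So $\HH\le0$ on $\Sigma$,
which fails at a point of $\Sigma$ farthest from the origin. We conclude that
\[
\tau(u,\Gamma_1)>\sqrt n,\qquad\qquad\tau(u,\Gamma_2)>1.
\]
Thus $R_1$ and $R_2$ are well defined, and $0<R_1<R_{\max}$.

\emph{The inequality.} Assume that $\tau(u,\Gamma_2)<\sqrt n$. Then
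$R_i\in(0,R_{\max})$ and $\tau(u,\Gamma_i)=\tau_i(R_i)$ for $i=1,2$. By
Proposition~\ref{prop:H},
\[
\frac{n-1}{\rho(R_2)}\le\HH\le\frac{n-1}{\rho(R_1)}\qquad\text{on }\Sigma.
\]
Since $\rho$ is increasing, $R_2\ge R_1$.

\emph{The equality case.} If $R_1=R_2=R$, then $\HH\equiv(n-1)/\rho$, and
Proposition~\ref{prop:H} gives $d\nu=\rho^{-1}\mathrm{Id}$ on $\Sigma$. Hence
$p-\rho\,\nu(p)$ is constant on $\Sigma$, and after a translation
$\Sigma\subseteq\{|x|=\rho\}$. The function $v-\phi(|x|)$ is harmonic in the
connected set $\Om\setminus\{0\}$ and vanishes with its gradient on $\Sigma$.
By (F2), it is identically zero. As $v$ is bounded, $0\notin\overline\Om$.
Since $v<1/2$ in $\Om$ and $v=1/2$ on $\partial\Om$, the set $\Om$ is open and
closed in the annulus $\{a_1<|x|<a_2\}$, so it is the whole annulus. Therefore
$(\Om,u)$ is equivalent to $(\Om_R,u_R)$. Conversely, a solution equivalent to
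$(\Om_R,u_R)$ has $R_1=R_2=R$ by definition.
\end{proof}

We end with two remarks, which play no role in the proof above.

\begin{obs}
In \cite{ABBM} the inequality $\tau(u,\Gamma_2)<\sqrt n$ is expected to follow
from the other hypotheses of Theorem~\ref{main}. It does not, and the theorem
fails without it. For $0<b<1$, consider
\[
\Sigma=\{(x',x_n)\,|\,(|x'|-1)^2+x_n^2=b^2\},\qquad\text{on which}\qquad
\HH=\frac1b+(n-2)\frac{|x'|-1}{b\,|x'|}.
\]
Take $b$ so close to $1$ that $-\min\HH>\max\HH$. The Cauchy--Kovalevskaya
theorem provides a solution of $\Delta v=n$ in a thin tube around $\Sigma$,
with $v$ and $\nabla v$ vanishing on $\Sigma$. By \eqref{taylor}, for small
$\varepsilon>0$ the set $\Om=\{v<\varepsilon\}$ is ring-shaped and is bounded by
two graphs $t=\pm\sqrt{2\varepsilon/n}+O(\varepsilon)$. The function
$u=\varepsilon-v$ solves \eqref{pb} in $\Om$, and $\MAX(u)=\Sigma$. The same
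expansion gives $|\nabla v|^2/(2v)=n-\frac{2n}3\HH\,t+O(t^2)$, whence
\begin{align*}
\tau(u,\Gamma_1)^2&=n+\tfrac23\sqrt{2n\varepsilon}\,\max\HH+O(\varepsilon),\\
\tau(u,\Gamma_2)^2&=n-\tfrac23\sqrt{2n\varepsilon}\,\min\HH+O(\varepsilon).
\end{align*}
For small $\varepsilon$ we obtain $\tau(u,\Gamma_2)>\tau(u,\Gamma_1)>\sqrt n$,
and so $R_2<R_1$.
\end{obs}

\begin{obs}
The companion result \cite[Theorem 2.1]{ABBM} also has a short proof. It
amounts to the following: if $u$ solves \eqref{pb} in any smooth bounded domain
$\Om$, and $|\nabla u|^2\le2u_{\max}$ on $\partial\Om\cap\overline N$ for some
component $N$ of $\Om\setminus\MAX(u)$, then $\Om$ is a ball. With
$v=u_{\max}-u$, Weinberger's function $Q=|\nabla v|^2-2v$ satisfies
$\Delta Q=2|\nabla^2v-\mathrm{Id}|^2$ and $Q\le0$ on $\partial N$. Hence
$Q\le0$ in $N$. Choose a point of $N$ that is closer to $\MAX(u)$ than to
$\partial\Om$. The largest ball $B\subseteq N$ centred there touches $\MAX(u)$
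at some point $p$, where $Q(p)=0$ and $\nabla Q(p)=0$. Hopf's boundary point
lemma \cite[Lemma 3.4]{GT} and (F1) force $Q\equiv0$ in $B$. So
$\nabla^2v=\mathrm{Id}$ in $B$, and $v=|x-p|^2/2$ in $\Om$ by analyticity. Thus
$\Om$ is a ball.
\end{obs}

%----------------------------------------------------------------------

\end{document}
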